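# Existence and classification of optimal shapes for a weighted two-phase Dirichlet eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the first Dirichlet eigenvalue of $-\nabla\cdot((1+\alpha m)\nabla)-m$ under pointwise and integral constraints on $m$, for every $\alpha>0$ and in every dimension $n\geq2$. Among Lipschitz domains with connected boundary, a minimizer exists if and only if the domain is a ball; nothing is assumed about the regularity of the optimal set. In a ball we find a sharp threshold for the amount of resources. Up to the threshold, the centered ball is the only minimizer among all distributions. Beyond it, every minimizer is a centered ball together with a shell touching the boundary. The same results hold for the classical two-phase conductor, at arbitrary contrast.

## 1 Introduction and main results

Optimal design problems in which the unknown enters the principal part of an elliptic operator often have no solution, because minimizing sequences form microstructures [16]. The standard spectral example is the two-phase conductor problem, in which one minimizes the first eigenvalue of $-\nabla\cdot((1+\alpha m)\nabla)$. Mazari, Nadin and Privat [14] studied a weighted version, motivated by populations that drift towards their resources. They proved that an optimal set of class $C^2$ can exist only in a ball. In a ball, they proved that the centered distribution is optimal among radial ones when $\alpha$ is small and $n\leq3$.

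This article removes these restrictions:

- we prove non-existence outside the ball with no regularity assumption on the optimal set;
- we prove existence in the ball, and show that every minimizer is radial and has one or two interfaces;
- we determine exactly when the centered distribution is optimal.

### 1.1 Mathematical setup

Let $n\geq2$, $\alpha>0$ and $0<m_0<\kappa$. For a bounded connected open set $\Omega\subset\mathbb R^n$, let
$$\mathcal M=\Big\{m\in L^\infty(\Omega):\ 0\leq m\leq\kappa,\ \int_\Omega m=m_0|\Omega|\Big\},$$
$$\lambda_\alpha(m)=\min_{u\in W^{1,2}_0(\Omega),\ \|u\|_{L^2}=1}\int_\Omega(1+\alpha m)|\nabla u|^2-\int_\Omega mu^2 .$$
We study
$$\inf_{m\in\mathcal M}\lambda_\alpha(m).\tag{$P_\alpha$}$$
The two-phase conductor problem, denoted by $(\hat P_\alpha)$, is obtained by deleting the term $\int mu^2$. To treat both problems at once, we set
$$K=\kappa+\frac1\alpha\ \text{ for }(P_\alpha),\qquad K=0\ \text{ for }(\hat P_\alpha).$$

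### 1.2 Main results

**Existence in general domains.** We only ask that $\Omega$ be regular for the Dirichlet problem, in the sense of Wiener. Lipschitz domains have this property.

**Theorem 1.** *Assume that $\Omega$ is regular for the Dirichlet problem and that $\partial\Omega$ is connected. Then $(P_\alpha)$ has a solution if and only if $\Omega$ is a ball. In that case every solution is radially symmetric. The same holds for $(\hat P_\alpha)$.*

For $(P_\alpha)$, the "only if" part was obtained in [14, Theorem 1] for optimal sets of class $C^2$, and existence in the ball was left open for general parameters. For $(\hat P_\alpha)$, the equivalence is due to Casado-Díaz [6] when $\Omega$ is smooth and simply connected. Some assumption on $\partial\Omega$ is needed: for $n\geq3$, removing a radial segment from a ball does not change the problem. We do not address disconnected boundaries.

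**Optimal configurations in a ball.** Let $\Omega=B_R$, $r_0=R(m_0/\kappa)^{1/n}$ and $m_0^*=\kappa\mathbb 1_{B_{r_0}}$.

**Theorem 2.** *For each of the problems $(P_\alpha)$ and $(\hat P_\alpha)$, there is $\bar r\in(0,R)$, independent of $m_0$, with the following properties.*

1. *If $r_0\leq\bar r$, then $m_0^*$ is the unique solution.*
2. *If $r_0>\bar r$, then every solution has the form $\kappa\mathbb 1_{B_{r_1}\cup(B_R\setminus B_{r_2})}$ with $0<r_1<r_2<R$.*

*Moreover, if $u=u(r)$ is the eigenfunction associated with $m_0^*$, then $r_0\leq\bar r$ if and only if*
$$u'(r_0^+)^2-u'(R)^2\leq K\,u(r_0)^2.\tag{1}$$

Condition (1) involves only Bessel functions. Let $\varphi$ be the first Dirichlet eigenfunction of $-\Delta$ in $B_R$, with $\varphi(0)=1$ and eigenvalue $\lambda_1$.

**Corollary 1.** *If $\alpha(1+\alpha\kappa)\varphi'(r_0)^2\leq\varphi(r_0)^2$, then $m_0^*$ is the unique solution of $(P_\alpha)$. For this problem, $R-\bar r\sim2(n-1)\alpha/R$ as $\alpha\to0$.*

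Thus $m_0^*$ is globally optimal for every $m_0$ if $\alpha$ is small, and for every $\alpha$ if $m_0$ is small. This extends [14, Theorem 2], which concerns radial competitors and $n\leq3$, and [14, Corollary 1], which requires both parameters to be small. The case $n=1$ is treated in [7].

For $(\hat P_\alpha)$, the existence of a radial solution is known [1, 9]. The centered ball was shown not to be always optimal, at low contrast, in [8, 15]. Laurain [12] proved the dichotomy of Theorem 2 for small $\alpha$ and $n=2,3$. To our knowledge it was not known at arbitrary contrast.

Finally, uniqueness cannot be added to the second case of Theorem 2.

**Proposition 1.** *Let $n\geq3$ and fix $R$ and $\kappa$. For every sufficiently large $\alpha$, there is an $m_0$ for which $(P_\alpha)$ has at least two solutions. The same holds for $(\hat P_\alpha)$.*

### 1.3 Notations

We write $N=n-1$, $b=1/(1+\alpha\kappa)$ and $c=1-b$, so that $cK=\kappa$ for $(P_\alpha)$. To $m\in\mathcal M$ we associate $\theta=m/\kappa\in[0,1]$ and $s=1-c\theta\in[b,1]$. Radial functions are identified with their profiles.

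## 2 Preliminaries

### 2.1 Relaxation and switching function

For $\kappa\theta\in\mathcal M$ and $u\in W^{1,2}_0(\Omega)$ with $\|u\|_{L^2}=1$, set
$$J(\theta,u)=\int_\Omega\frac{|\nabla u|^2}{s}-cK\int_\Omega\theta u^2 .$$
The harmonic mean $1/s$ is at most $1+\alpha\kappa\theta$, with equality exactly when $\theta\in\{0,1\}$. We use the classical relaxation result that **the infimum of the original problem equals $\inf J$**. It is obtained by laminating the two phases orthogonally to $\nabla u$; see [16, 10] and [14, Section 3.1].

Since $|\xi|^2/s$ is jointly convex, $J$ is weakly lower semicontinuous and attains its minimum $\lambda$. We call a minimizer $(\theta,u)$ with $u\geq0$ an *optimal pair*, and we set
$$\sigma=\frac{\nabla u}{s},\qquad \psi=|\sigma|^2-Ku^2,\qquad L=\lambda+K .$$
We have $L\geq\lambda+cK>0$. Minimizing in $u$ gives
$$-\nabla\cdot\sigma=(\lambda+cK\theta)u=(L-Ks)u.\tag{2}$$
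Hence $u$ is bounded, positive and locally Hölder continuous. If $\Omega$ is regular, then $u\in C(\overline\Omega)$ and $u=0$ on $\partial\Omega$ [13].

The derivative of $J$ in $\theta$ is $c\psi$. So there is $\mu\in\mathbb R$ such that
$$\psi\leq\mu\ \text{ a.e. on }\{\theta>0\},\qquad\psi\geq\mu\ \text{ a.e. on }\{\theta<1\}.\tag{3}$$

**Lemma 1.** *The function $\kappa\theta$ solves the original problem if and only if $\theta$ is a characteristic function and belongs to an optimal pair.*

*Proof.* The condition is clearly sufficient. Conversely, let $\kappa\theta$ be a solution, with eigenfunction $u$. Then $(\theta,u)$ is an optimal pair, and $\nabla u=0$ a.e. on $I=\{0<\theta<1\}$. Suppose that $|I|>0$.

If $K>0$, then $u$ is constant on $I$ by (3). Changing $\theta$ on $I$ while keeping its integral gives another optimal pair with the same $u$ and $\sigma$. This contradicts (2).

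If $K=0$, then $\mu=0$, so $\sigma=0$ on $\{\theta>0\}$ and $\sigma=\nabla u$ everywhere. Then $u$ is analytic and nonconstant, and $\nabla u$ cannot vanish on $I$. ∎

### 2.2 Polarization

Let $H$ be a half-space and let $x'$ be the reflection of $x$ across $\partial H$. The polarization of $y\in W^{1,2}(\mathbb R^n)$ is obtained by exchanging the values at $x\in H$ and $x'$ whenever $y(x)<y(x')$. It belongs to $W^{1,2}(\mathbb R^n)$, and the values of $|\nabla y|$ undergo the same exchange. For $y\geq0$, suitable iterated polarizations, with half-spaces containing the origin, converge in $L^2$ to the Schwarz rearrangement of $y$ [4].

Whenever we exchange values of $u$, we also exchange those of $\theta$. This preserves $J$, the constraints and (3).

### 2.3 Radial equations

Suppose that an optimal pair is radial in some shell, and write $\sigma=-j(r)x/|x|$ there. Then
$$u'=-sj,\qquad(r^Nj)'=r^N(L-Ks)u,\qquad\psi'=2j\Big(Lu-\frac Nrj\Big).\tag{4}$$
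By (3), $((\mu-\psi)_+)'=-\theta\psi'$ a.e. Therefore
$$\mathcal E:=j^2+\lambda u^2+c(\mu-\psi)_+\quad\text{satisfies}\quad\mathcal E'=-\frac{2N}{r}sj^2.\tag{5}$$

## 3 Proof of Theorem 1

Here we prove that if a solution exists, then $\Omega$ is a ball and the solution is radial. Existence in the ball is proved in Section 4.

### 3.1 Background and bibliographical comments

Step 1 follows an idea of Casado-Díaz [5, 6]: the flux is in $W^{1,2}_{\rm loc}$, and it is curl-free when there is no mixing. The discontinuous term $\theta u$ in (2) prevents a direct use of his argument, and we remove this obstacle by normalizing the flux.

The normalization may degenerate on one level set of $u$, where interfaces could accumulate. We therefore combine the moving planes of Alexandrov and Serrin [17] with a polarization, so that maximum principles are only needed near one interface. Polarizing a minimizer to obtain another one is a known device; see for instance [3].

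Let $(\theta,u)$ be an optimal pair with $\theta\in\{0,1\}$. Define
$$G(t)=\mu+Kt^2,\qquad U=\{x\in\Omega:G(u(x))>0\},$$
and let $g=\sqrt G$ where $G>0$. In $U$, set $\tau=\sigma/g(u)$. By (3), $|\tau|\leq1$ where $\theta=1$, and $|\tau|\geq1$ where $\theta=0$.

### 3.2 Step 1: regularity of the flux

**Lemma 2.** *In $U$, the field $\tau$ is locally the gradient of a $C^2$ function, and*
$$-\nabla\cdot\tau=\frac{u}{g(u)}\Big(L+K\Theta(|\tau|^2-1)\Big),\qquad\Theta(a):=\max(a,ba).\tag{6}$$
*Moreover, $\sigma\in W^{1,p}_{\rm loc}(\Omega)$ for every $p<\infty$. In particular, $\sigma$ is continuous.*

*Proof.* We have $\sigma=\nabla u+c\theta\sigma$, and $\theta\sigma$ is bounded by (3). So (2) and the Calderón–Zygmund estimates give $\nabla u\in L^p_{\rm loc}$ for all $p<\infty$. Equation (6) follows from (2), from $gg'=Kt$, and from $s(|\tau|^2-1)=\Theta(|\tau|^2-1)$.

In $U$, let $v=\int^u dt/g(t)$, so that $\nabla v=s\tau=b\tau+c(1-\theta)\tau$. Write $f_h=f(\cdot+h)$ and $\delta f=f_h-f$. The vector $(1-\theta)\tau$ is a subgradient at $\tau$ of the convex function $\frac12(|\cdot|^2-1)_+$. Hence
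$$\delta\tau\cdot\nabla\delta v\geq b|\delta\tau|^2 .$$
Locally in $U$, the right-hand side $F$ of (6) satisfies
$$|\delta F|\leq C(1+|\tau|+|\tau_h|)|\delta\tau|+C(1+|\tau|^2)|\delta v| .$$
Test the difference of the equations with $\zeta^2\delta v$, where $\zeta\in C_c^\infty(U)$. Young's inequality and $\nabla v\in L^4_{\rm loc}$ give
$$\int\zeta^2|\delta\tau|^2\leq C\int_{\operatorname{supp}\zeta}(1+|\tau|^2+|\tau_h|^2)|\delta v|^2\leq C|h|^2 .$$
Thus $\tau\in W^{1,2}_{\rm loc}(U)$.

Let $X=\tau_k\mathbf e_i-\tau_i\mathbf e_k$. Since $s\tau$ is a gradient, $\nabla\cdot(sX)=0$. Let $s_\varepsilon$ be a mollification of $s$. As $X\in W^{1,2}_{\rm loc}$ and $s$ is bounded, the commutator lemma [11, Lemma II.1] gives $X\cdot\nabla s_\varepsilon\to-s\nabla\cdot X$ in $L^1_{\rm loc}$. With $\beta(a)=(a-b)(a-1)$, it follows that
$$X\cdot\nabla\beta(s_\varepsilon)\to-\beta'(s)\,s\,\nabla\cdot X .$$
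The left-hand side tends to $0$ in distributions, because $\beta(s)=0$. Since $\beta'(s)=\pm c$, we get $\nabla\cdot X=0$. So $\tau=\nabla z$ locally. By (6), $z\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and Schauder theory then gives $z\in C^2$.

Since $\nabla u$ is parallel to $\tau$, the field $\sigma=g(u)\tau$ is curl-free in $U$. So is $\theta\sigma=(\sigma-\nabla u)/c$. Outside $U$, we have $\theta\sigma=0$ a.e. by (3). Multiplying $\theta\sigma$ by a smooth function of $u$ supported in $\{G>0\}$ creates no curl, again by parallelism. Letting this function increase to $\mathbb 1_{\{G>0\}}$ shows that $\theta\sigma$, and hence $\sigma$, is curl-free in all of $\Omega$. As $\nabla\cdot\sigma$ is bounded, the last claim follows. ∎

### 3.3 Step 2: choice of an interface

An *interface* is a compact connected $C^2$ hypersurface $\Gamma\subset U$ on which $u$ is constant and $\tau$ is a unit normal. By the Jordan–Brouwer theorem, $\Gamma$ encloses a bounded domain $D_\Gamma$. The connected set $\partial\Omega$ avoids $\Gamma$ and meets its exterior. Hence $\overline{D_\Gamma}\subset\Omega$.

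The circulation of $\tau$ along loops in $\Gamma$ vanishes. So $\tau=\nabla z$ in a tubular neighborhood of $\Gamma$, with $z=0$ on $\Gamma$. Since $\nabla u=sg(u)\nabla z$, in that neighborhood
$$u=h(z)\ \text{ with $h$ Lipschitz and increasing,}\qquad\theta\ \text{ is a function of }z.\tag{7}$$
The same description holds locally near any point of $U$ where $\tau\neq0$.

**Lemma 3.** *If $\tau$ points out of $D_\Gamma$ along an interface $\Gamma$, then $\theta=0$ in an inner collar of $\Gamma$.*

*Proof.* By (6), $\Delta z<0$ on $\Gamma$. At a point where $\Gamma$ touches an enclosing sphere, its mean curvature is positive, so $\partial_\nu|\tau|=z_{\nu\nu}<0$. Thus $|\tau|>1$ and $\theta=0$ just inside $\Gamma$ near that point. We conclude by (7). ∎

Let $\Sigma$ be the set of points of $U$ near which $\theta$ is not a.e. constant. It is closed in $U$, and $|\tau|=1$ on it. By the local form of (7), each set $\Sigma\cap\{u=t\}$ is a compact $C^2$ hypersurface. So every $x\in\Sigma$ lies on a unique interface $\Gamma(x)$, which is contained in $\Sigma$.

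**Lemma 4.** *There is an interface $\Gamma$, on which $u=t$ say, such that $\theta=1$ near every point of $D_\Gamma\cap\{u\geq t\}$.*

*Proof.* We first show that $\Sigma\neq\emptyset$. By Lemma 2, $\nabla\cdot\sigma=0$ a.e. on $\{\sigma=0\}$. So (2) gives $\sigma\neq0$ a.e. on $\{\theta=1\}$, and (3) gives $\{\theta=1\}\subset U$ up to a null set.

If $\Sigma$ were empty, then $\theta=1$ on some component $U'\neq\Omega$ of $U$. Take a ball in $U'$ that touches $\partial U'$ at a point $x\in\Omega$. Then $G(u(x))=0$, so $u>u(x)$ in $U'$, and $\sigma(x)=0$ by (3). Since $u$ is superharmonic in $U'$, this contradicts Hopf's lemma.

Fix a value $t_*$ taken by $u$ on $\Sigma$. By (7), the map $x\mapsto|D_{\Gamma(x)}|$ is continuous on the compact set $\Sigma\cap\{u\geq t_*\}$. Let $\Gamma$ realize its minimum, and let $t\geq t_*$ be the value of $u$ on $\Gamma$. By minimality, $D_\Gamma\cap\{u\geq t\}$ does not meet $\Sigma$.

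Suppose that $\theta=0$ near a point of this set. The forward gradient flow of $u$ from that point stays in $D_\Gamma\cap\{u>t\}$, and hence in the phase $\theta=0$. Along it $|\nabla u|\geq g(t)$ for all times. This is impossible because $u$ is bounded. ∎

### 3.4 Step 3: this interface is a sphere

Take $\Gamma$ and $t$ from Lemma 4, and write $D=D_\Gamma$. Choose the sign in $y=\pm(u-t)$ so that $y>0$ in an inner collar of $\Gamma$. In this collar $s$ is a constant $s_0$: for the sign $+$, Lemma 4 gives $s_0=b$, and for the sign $-$, Lemma 3 gives $s_0=1$. By (7), $u$ is $C^2$ up to $\Gamma$ in the collar, and
$$-\Delta u=s_0(L-Ks_0)u\ \text{ in the collar},\qquad|\nabla u|=s_0g(t)\ \text{ on }\Gamma.\tag{8}$$
The set $\mathcal N=D\cap\{y\leq0\}$ is compact.

Fix a direction, say $x_1$, and let $x'$ be the reflection of $x$ across $\{x_1=\eta\}$. Decrease $\eta$ from $\max_\Gamma x_1$ until, for the first time, one of the following happens:

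- (a) some $x\in\Gamma$ with $x_1>\eta$ has $x'\in\Gamma\cup\mathcal N$;
- (b) the plane is orthogonal to $\Gamma$ at a point $Q$.

The cap $D_\eta=D\cap\{x_1>\eta\}$ and its reflection then lie in $D\setminus\mathcal N$.

Polarize $y_+\mathbb 1_D$ with respect to $\{x_1<\eta\}$. This exchanges values only between $D_\eta$ and its reflection. It therefore produces an optimal pair $(\tilde\theta,\tilde u)$, with the same $\mu$, that equals $(\theta,u)$ outside $D$. The corresponding function $\tilde y$ satisfies
$$\tilde y(x)=\min(y(x),y(x'))\leq\tilde y(x')\qquad\text{for }x\in D_\eta .$$
By Lemma 2 the new flux is continuous, so $\Gamma$ is an interface of the new pair, with the same orientation. Moreover, $\tilde u$ also satisfies (8). For the sign $-$, this follows from Lemma 3. For the sign $+$, it holds because $\theta$, and hence $\tilde\theta$, equals $1$ on $D\setminus\mathcal N$.

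In case (b), consider $\tilde y(x')-\tilde y(x)\geq0$, which solves the linear equation in (8) near $Q$. We argue as in Serrin's proof of [17, Theorem 2]. The constant Dirichlet and Neumann data force this function to vanish at $Q$ together with its first and second derivatives. The corner lemma [17, Lemma 2] then forces it to vanish identically near $Q$. Hence (a) holds in all cases.

Let $\mathcal C\neq\emptyset$ be the set of points described in (a). It is closed in $\Gamma\cap\{x_1>\eta\}$, and we claim that it is also open. Let $x\in\mathcal C$. The function $d(\xi)=y(\xi')-\tilde y(\xi)$ is nonnegative in $D_\eta$ and vanishes at $x$. Therefore $|\nabla y(x')|\geq s_0g(t)$. There are two possibilities.

- If $x'\in\Gamma$, then equality holds by (8).
- If $x'\in\mathcal N$, then $u(x')=t$. By Lemma 4, $s=b$ near $x'$, and $|\nabla y(x')|\leq bg(t)$. So $s_0=b$, and equality holds again.

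In both cases $d$ solves the linear equation in (8) near $x$, and $\partial_\nu d(x)=0$. Hopf's lemma gives $d=0$ near $x$, which proves the claim.

Thus a whole component of $\Gamma\cap\{x_1>\eta\}$ is reflected into $\Gamma\cup\mathcal N$. Its reflection is connected and accumulates on $\Gamma$, so it lies in $\Gamma$. The closure of this component and its reflection form an open and closed subset of $\Gamma$. So $\Gamma$ is symmetric with respect to the plane. The direction was arbitrary, so $\Gamma$ is a sphere, which we center at $0$.

### 3.5 Step 4: propagation of the symmetry

We first show that $(\theta,u)$ is radial near any spherical interface centered at $0$. By (6) and (7), $z$ solves an equation $-\Delta z=\Phi(z,|\nabla z|)$ with $\Phi$ locally Lipschitz. The difference $d$ between $z$ and any rotation of $z$ has zero Cauchy data on the sphere, and $|\Delta d|\leq C(|d|+|\nabla d|)$. Extending $d$ by zero to either side and using unique continuation [2] gives $d=0$. The claim follows from (7).

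Let $\{\rho_-<|x|<\rho_+\}\subset\Omega$ be the largest shell containing $\Gamma$ in which $(\theta,u)$ is radial. Suppose that $\rho\in\{\rho_-,\rho_+\}$ is positive and $\partial B_\rho\subset\Omega$. By continuity, $u$ is constant and $\sigma$ is radial on this sphere. There are three cases.

- If $|\sigma|^2\neq G(u)$ there, then $\theta$ is constant and $u$ is analytic nearby, so the shell can be enlarged.
- If $|\sigma|^2=G(u)>0$, then the sphere is an interface, and the shell can be enlarged.
- Otherwise $j(\rho)=0$ and $G(t_0)=0$, where $t_0=u(\rho)<t$.

We rule out the third case. If $\lambda>0$, then $r^Nj$ is increasing by (4). So $u<t_0$ in the shell, which is false on $\Gamma$. If $\lambda\leq0$, write
$$\mathcal E-\lambda t_0^2=j^2+\lambda(u^2-t_0^2)+c\big(K(u^2-t_0^2)-j^2\big)_+ .$$
This is at least $bj^2$: the bound is clear for $u\leq t_0$, and follows from $\lambda+cK>0$ for $u>t_0$. The left-hand side vanishes at $\rho$. By (5) and Gronwall's lemma, $j=0$ throughout the shell, which is again false on $\Gamma$.

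Since $\overline D\subset\Omega$, we conclude that $\rho_-=0$ and that $\partial B_{\rho_+}$ meets $\partial\Omega$. Then $u=0$ on this whole sphere. As $\Omega$ is connected, $\Omega=B_{\rho_+}$, and the solution is radial. ∎

## 4 Proof of Theorem 2

Throughout this section $\Omega=B_R$.

### 4.1 Steps of the proof

A radial optimal pair exists. Indeed, iterated polarizations and lower semicontinuity give an optimal pair in which $u$ is radial. Averaging $\theta$ over spheres then does not increase $J$, by convexity.

Steps 1 and 2 prove the following statement.

**Proposition 2.** *For every radial optimal pair there are $0<r_1<r_2\leq R$ such that $\theta=0$ on $(r_1,r_2)$ and $\theta=1$ elsewhere. If $r_2<R$, then $\psi(r_1)=\psi(r_2)>0$ and $\psi'(r_2)<0$.*

By Lemma 1, the original problem therefore has a solution, which completes the proof of Theorem 1. By Section 3, all its solutions are described by Proposition 2. Step 3 proves a monotonicity property, and Step 4 deduces the threshold from it.

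### 4.2 Step 1: the switching structure

Fix a radial optimal pair. We claim that $j>0$ on $(0,R]$. By (5), $\mathcal E\geq j(R)^2>0$. At a zero of $j$, this forces $\lambda>0$ or $\psi<\mu$. In both cases $\lambda+cK\theta>0$ nearby, so $r^Nj$ is strictly increasing there. Since $j(0)=0$, the claim follows.

Introduce
$$p=\frac ju,\quad q=\frac pr,\quad Z=p^2-K=\frac\psi{u^2},\quad e=Nq-L,\quad Y=rq' .$$
From (4) we get
$$p'=sZ-e,\qquad Y=sZ-e-q,\qquad\psi'=-2u^2pe,\tag{9}$$
$$(r^Ne)'=Nr^{N-1}(sZ-q),\qquad(r^ne)'=r^N(NsZ-L).\tag{10}$$
On an interval where $s$ is constant, we also have the Pohozaev identity
$$(r^nu^2Y)'=2sr^Nj^2>0.\tag{11}$$
On such an interval, $Y$ changes sign at most once, from negative to positive. If the interval starts at $0$, then $Y>0$ on it.

**The case $\mu\leq0$.** Here $K>0$, since otherwise $\psi>0$ and $\theta\equiv0$. As long as $Z\leq0$, (10) gives $e<0$. So $\psi$ increases strictly up to its first zero. At any later zero we would have $p=\sqrt K$, so $e=N\sqrt K/r-L$ would still be negative and $\psi'$ positive. Hence there is no later zero. By (3), $\theta$ is the characteristic function of a centered ball.

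**The case $\mu>0$.** We will use the following observation twice.

$(*)$ *Suppose that $\theta=1$ just before a point $r_*$, that $\psi(r_*)=\mu$ and $e(r_*)=0$, and that $Y(r_*^-)>0$. Then $\theta=1$ on $(r_*,R)$.*

Indeed, $Z>0$ near $r_*$, so $Y\geq bZ-e-q>0$ there, whatever the value of $\theta$. Hence $e>0$, $\psi<\mu$ and $\theta=1$ just after $r_*$. By (11), this persists up to $R$.

Since $\psi(0)\leq0$ and $\theta\not\equiv1$, there is a first point $r_1<R$ where $\psi=\mu$. We have $\theta=1$ and $Y>0$ before $r_1$, so $(*)$ implies $e(r_1)<0$.

Next, $\psi>\mu$ and $\theta=0$ on a maximal interval $(r_1,r_2)$. On it $Y>0$, because $Y$ jumps upwards by $cZ$ at $r_1$. If $r_2=R$, we are done. Otherwise $e$ vanishes at some $\hat r\in(r_1,r_2)$ by Rolle's theorem, and $e(r_2)>0$.

Then $\psi<\mu$ and $\theta=1$ on a maximal interval $(r_2,r_3)$. If $r_3=R$, we are done. Otherwise $e$ vanishes at some $\check r\in(r_2,r_3)$, and $e(r_3)\leq0$. If $e(r_3)=0$, then $Y$ vanishes in $(\check r,r_3)$. So $Y(r_3^-)>0$, and we are done by $(*)$.

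It remains to exclude the case $e(r_3)<0$, in which $\theta=0$ just after $r_3$.

### 4.3 Step 2: an inner shell is never optimal

Assume that we are in this last case. We compute a second variation with respect to the switching radii, as is customary in bang-bang control. Subscripts $2$ and $3$ denote values at $r_2$ and $r_3$, and we put $\chi=e/Z$.

**A variation that preserves the eigenvalue.** Keep $\lambda$ fixed in the Riccati equation $p'=sZ-e$, and move the switching point $r_2$ to a nearby point $a$. Follow the solution with $s=b$ from $a$ until it meets, at a point $d(a)$ near $r_3$, the solution with $s=1$ through $(r_3,p_3)$. The two curves are transversal, since their slopes differ by $cZ>0$. Switch back to $s=1$ at $d(a)$.

The resulting distribution $\theta_a$ still has first eigenvalue $\lambda$, because $p$ is unchanged near $0$ and near $R$. Linearizing the Riccati equation gives
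$$\partial_ap(r)=\frac{c\,a^N\psi(a)}{r^Nu(r)^2}\quad\text{for }a<r<d,\qquad d^N\psi(d)\,d'(a)=a^N\psi(a).$$
Thus the derivative of $\int\theta_a$ is $|\partial B_1|\,a^N\big(\exp\mathcal H(a)-1\big)$, where
$$\mathcal H(a)=\log\frac{\psi(a)}{\psi(d)}=\log Z(a)-\log Z(d)+2b\int_a^dp\,dr .$$
We have $\mathcal H(r_2)=0$. Both endpoints move along solutions of $p'=Z-e$, so
$$\frac{\mathcal H'(r_2)}{2r_2^N}=\frac{p_2(c-\chi_2)}{r_2^N}-\frac{p_3(c-\chi_3)}{r_3^N}+bc\int_{r_2}^{r_3}\frac{\mu}{r^Nu^2}\,dr .$$

Let $\tilde p=\sqrt{K+\mu/u^2}$. This function is increasing, satisfies $\tilde p\geq p$ on $[r_2,r_3]$, and equals $p$ at both ends. Also $\tilde p'=b\mu p/(u^2\tilde p)\leq b\mu/u^2$. An integration by parts gives
$$\frac{\mathcal H'(r_2)}{2r_2^N}\geq cN\int_{r_2}^{r_3}\frac{\tilde p}{r^n}\,dr-\frac{p_2\chi_2}{r_2^N}+\frac{p_3\chi_3}{r_3^N}.\tag{12}$$
We show that the right-hand side is positive by splitting the integral at $\check r$.

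**A bound on $\chi_2$.** Put $q_*=L/N$ and $w(r)=q_*/(r^2q_*^2-K)$. At $\hat r$ we have $q=q_*$ and $Y=Z-q_*>0$. So $w$ is decreasing on $[\hat r,R]$, with values in $(0,1)$. On $(\hat r,r_2]$, where $s=1$ and $q>q_*$, equations (9) give
$$r\chi'=N\Big(1-\chi-\frac qZ\Big)-2r^2q\chi(1-\chi),\qquad N\Big(w-\frac qZ\Big)=w\chi\Big(r^2q+\frac K{q_*}\Big).$$
At a point where $\chi=1-w$, these identities yield $r\chi'=w\chi(K/q_*-r^2q)<0$, whereas $1-w$ is increasing. Since $\chi(\hat r)=0$, there can be no first such point. Hence
$$\chi_2<1-w_2.\tag{13}$$

**The interval $[r_2,\check r]$.** By (11), $q$ has no local maximum in $(r_2,r_3)$, so $q_*\leq q\leq q_2$ on this interval. Moreover, $q\leq w_2(r_2^2q^2-K)$ for $q\geq q_*$. Therefore
$$q-bZ\leq(w_2-b)(r_2^2q^2-K).$$
Since $r^Ne$ goes from a positive value to $0$, (10) forces $w_2>b$. With (13), we obtain $q-bZ\leq(c-\chi_2)Z_2$. Integrating (10) gives $\chi_2r_2^N\leq(c-\chi_2)(\check r^N-r_2^N)$. Consequently
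$$\frac{p_2\chi_2}{r_2^N}\leq cp_2\big(r_2^{-N}-\check r^{-N}\big)\leq cN\int_{r_2}^{\check r}\frac{\tilde p}{r^n}\,dr.\tag{14}$$

**The interval $(\check r,r_3]$.** Here $e<0$, so $p$ increases and $Z\geq Z(\check r)=q_*/w(\check r)>q$. Thus $q-bZ<cZ\leq c(\tilde p^2-K)$. Since $\sqrt K<\tilde p\leq p_3$, we also have $p_3/Z_3\leq\tilde p/(\tilde p^2-K)$. By (10),
$$-\frac{p_3\chi_3}{r_3^N}=\frac{Np_3}{Z_3r_3^{2N}}\int_{\check r}^{r_3}r^{N-1}(q-bZ)\,dr<cN\int_{\check r}^{r_3}\frac{\tilde p}{r^n}\,dr.\tag{15}$$

**Conclusion.** By (12), (14) and (15), $\mathcal H'(r_2)>0$. Hence $\int\theta_a>\int\theta$ for $a\neq r_2$ close to $r_2$. Restore the volume constraint by decreasing $r_1$ slightly. This increases $s$ on an interval where $Z>0$, so the solution of the Riccati equation becomes strictly larger. By Sturm comparison, the corresponding $u$ vanishes before $R$. The new admissible distribution therefore has first eigenvalue less than $\lambda$. This contradiction proves Proposition 2. ∎

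### 4.4 Step 3: a monotonicity property

Now let $r>0$ and $\lambda>-cK$ be free parameters. Solve (4) from the origin, in the variable $t$, with $\theta=1$ for $t<r$ and $\theta=0$ for $t>r$. Let $\mathcal D$ be the set of $(r,\lambda)$ such that $u>0$ on $[0,r]$ and $Z(r)>0$.

By (11), $q$ increases on $(0,r)$, starting from $(\lambda+cK)/n$. Linearizing the Riccati equation gives
$$\partial_\lambda p(r)=\frac1{r^Nu(r)^2}\int_0^rt^Nu^2\,dt\geq\frac rn.\tag{16}$$
In particular, $p(r)$ is increasing in both parameters.

For $(r,\lambda)\in\mathcal D$, we have $Y(r^+)>cZ(r)>0$. Hence, for $t>r$,
$$Y=p^2+\lambda-nq>0,\qquad nq>\lambda.\tag{17}$$
Since $q$ increases and $p'=p^2+\lambda-Np/t$, the function $p$ blows up. So $u$ has a first zero $\rho=\rho(r,\lambda)$. Normalize by $j(\rho)=1$, and set
$$k(r,\lambda)=\frac{j(r)^2-1}{u(r)^2},\qquad\text{so that}\qquad\psi(r)-\psi(\rho)=u(r)^2(k-K).$$

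**Lemma 5.** *On $\mathcal D$ we have $\partial_r\rho>0$, $\partial_\lambda\rho<0$ and $\partial_rk>0$. Moreover, $\partial_\lambda k>0$ wherever $k\geq K$.*

*Proof.* On $[r,\rho]$, $u$ is the solution of $u''+Nu'/t+\lambda u=0$ with $u(\rho)=0$ and $u'(\rho)=-1$. Its derivative $v$ with respect to $\rho$ solves the same equation, with $v(\rho)=1$ and $v'(\rho)=-N/\rho$. Put
$$\omega=\frac{v}{\rho^Nu},\qquad\xi=\Big(\frac t\rho\Big)^N .$$
The Wronskian identity gives $\omega'=1/(t^Nu^2)$.

The function $j=-u'$ has the same Cauchy data as $v$ at $\rho$, and $j''+Nj'/t+\lambda j=Nj/t^2$. Thus $f=(v-j)/u$ satisfies $(t^Nu^2f')'<0$, and both $f$ and $t^Nu^2f'$ vanish at $\rho$. It follows that $v<j$ on $[r,\rho)$.

*Dependence on the Cauchy data.* The quantities $\rho$ and $k=p^2-u^{-2}$ depend only on $r$, $p(r)$ and $\lambda$. We use subscripts for partial derivatives in these three variables. Since $\partial_\rho p=-\rho^N\omega'$, we have, at $t=r$,
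$$\rho_p=-\xi u^2<0,\qquad k_p=2(p-r^N\omega)>2p(1-\xi)>0.\tag{18}$$
Next, let $\hat u=u/u(r)$, so that $k=p^2-\hat u'(\rho)^2$. Differentiate the equation for $\hat u$ in $\lambda$, with fixed Cauchy data at $r$, and test it with $t^Nv$. This shows that the total derivative of $\hat u'(\rho)$ is $-\int_r^\rho\xi\hat uv\,dt$. Therefore
$$k_\lambda=-\frac2{u(r)^2}\int_r^\rho\xi uv\,dt>-\frac2{u(r)^2}\int_r^\rho\xi uj\,dt>-1.\tag{19}$$

Along the inner solution, the slope of $p$ is smaller by $cZ$ than along the outer one. Hence $\partial_r\rho=-cZ\rho_p>0$. Sturm comparison, together with (16) and (18), gives $\partial_\lambda\rho<0$.

*The derivative of $k$ in $r$.* From now on, $p'=Y+q$ and $Y$ refer to the outer solution. The same comparison of slopes, with $cZ<Y$ and (18), gives
$$\tfrac12\partial_rk=p(p'-u^{-2})-cZ(p-r^N\omega)>r^NY\,\mathcal G(r),$$
where
$$\mathcal G(t)=\omega-\frac{tp-j^2}{P},\qquad P=t^nu^2Y .$$
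We have $P'=2t^Nj^2$, $(tp)'=2p+tY$ and $(j^2)'=2pu^2(\lambda-Nq)$. Using also $p^2-Y=nq-\lambda$, we find
$$\mathcal G'=\frac{2t^npu^2}{P^2}\,(nq-\lambda)\,(1-u^2p').$$
Furthermore, $u^2p'=j^2+\lambda u^2-Nuj/t$ equals $1$ at $\rho$, and its derivative is $-Nu^2Y/t<0$. So $u^2p'>1$, and $\mathcal G'<0$ by (17).

Finally, let $h=\rho-t\to0$. Then $v=j+O(h^2)$, $P=\rho^N(\rho-2h)+O(h^2)$ and $t-uj=\rho-2h+O(h^2)$. Hence
$$u\mathcal G=\frac v{\rho^N}-\frac{j(t-uj)}P=O(h^2),$$
and $\mathcal G(\rho^-)=0$. Thus $\mathcal G(r)>0$, which proves that $\partial_rk>0$.

*The derivative of $k$ in $\lambda$.* Write $\partial_\lambda k=k_\lambda+A$, where $A=k_p\,\partial_\lambda p(r)$.

Suppose first that $\lambda>0$. If $A\geq1$, then (19) gives the result. If $A<1$, we use scaling. The substitution $(r,\lambda,K)\mapsto(r/\gamma,\gamma^2\lambda,\gamma^2K)$ multiplies $k$ by $\gamma^2$. Also $\partial_Kk=cA$, since $K$ enters only through $\lambda+cK$ in the inner equation. Therefore, whenever $k\geq K$,
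$$\lambda\,\partial_\lambda k=k-cKA+\tfrac r2\,\partial_rk>0 .$$

Suppose now that $\lambda\leq0$. By (16), (18) and (19), we have $\frac n2u(r)^2\,\partial_\lambda k>\mathcal F(r)$, where
$$\mathcal F(t)=tuj(1-\xi)-n\int_t^\rho\xi uj .$$
We have $\mathcal F(\rho)=0$ and
$$\mathcal F'=(1-\xi)\big(t(\lambda u^2-j^2)-(N-1)uj\big)+\xi uj\leq uj\big(\xi-(1-\xi)tp\big).$$
As $\lambda\leq0$, the function $j$ is decreasing, so $u<(\rho-t)j$. Hence $(1-\xi)tp>t/\rho\geq\xi$. Thus $\mathcal F'<0$, and $\mathcal F(r)>0$. ∎

### 4.5 Step 4: conclusion

Let $\ell(r)$ be the first eigenvalue for $\theta=\mathbb 1_{B_r}$, and let $F(r)=\psi(r)-\psi(R)$ be computed from its $L^2$-normalized eigenfunction. Condition (1) says that $F(r_0)\leq0$.

If $F(r)\geq0$, then $\psi(r)>0$. So $(r,\ell(r))\in\mathcal D$, $\rho=R$ and $k\geq K$. Lemma 5 then gives $\ell'(r)>0$ and $\frac d{dr}k(r,\ell(r))>0$. Hence $F$ vanishes at most once, and only when passing from negative to positive values.

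As $r\to0$, the eigenfunction converges to a multiple of $\varphi$. So $j(r)\to0$ while $j(R)$ has a positive limit, and $F<0$. As $r\to R$, we have $\ell(r)\to\lambda_1/b-cK$ and $p(r)\to\infty$. So $e>0$ on $(r,R)$, and $F>0$. We let $\bar r$ be the unique zero of $F$.

If $r_0>\bar r$, then $m_0^*$ violates (3), which would require $\psi(R)\geq\mu=\psi(r_0)$. By Proposition 2, every solution has $r_2<R$.

Conversely, suppose that some solution has $r_2<R$, and let $\lambda\leq\ell(r_0)$ be its eigenvalue. Then $r_1<r_0$ and $(r_1,\lambda)\in\mathcal D$. Continue its eigenfunction beyond $r_2$ with $\theta=0$. Since $e(r_2)>0$ and $Y>0$, the function $\psi$ keeps decreasing. So $\psi(\rho)<\psi(r_2)=\psi(r_1)$, that is, $k(r_1,\lambda)>K$.

Now increase $r_1$ to $r_0$, and then $\lambda$ to $\ell(r_0)$. This path stays in $\mathcal D$, since $p(r)$ is increasing in both parameters and is finite at the endpoint. By Lemma 5, $k(r_0,\ell(r_0))>K$, so $r_0>\bar r$. Therefore $m_0^*$ is the only solution when $r_0\leq\bar r$. ∎

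## 5 Proofs of Corollary 1 and Proposition 1

**Proof of Corollary 1.** Let $r\geq\bar r$. Then $Z(r)>0$. Since $\ell$ increases on $[\bar r,R)$, we also have $b(\ell(r)+\kappa)<\lambda_1$. By (16),
$$K<p(r)^2<\frac{\varphi'(r)^2}{b^2\varphi(r)^2},$$
which means that $\alpha(1+\alpha\kappa)\varphi'(r)^2>\varphi(r)^2$. This proves the first claim, and shows that $\bar r\to R$ as $\alpha\to0$.

By (4), the equation $F(\bar r)=0$ reads
$$Lu(\bar r)^2=2N\int_{\bar r}^R\frac{j^2}{t}\,dt .$$
Normalize by $j(R)=1$. Since $\ell(\bar r)$ stays bounded, $j\to1$ uniformly on $[\bar r,R]$, $u(\bar r)\sim R-\bar r$ and $L\sim1/\alpha$. The asymptotic formula follows. ∎

**Proof of Proposition 1.** Let $W=|\{\theta=0\}|$, which parametrizes $m_0$. Normalize eigenfunctions by $u(0)=1$, and choose $\delta>0$ with $\varphi(\delta)>N/n$. Every solution satisfies
$$u(r_2)<N/n.\tag{20}$$
This is trivial if $r_2=R$. Otherwise it follows from $e(r_2)>0$ and $j(r_2)\leq Lr_2/n$.

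Let $W_b=Mb^{n/2}$, where a ball of volume $M$ has first Dirichlet eigenvalue $\lambda_1/2$. For $W=W_b$, taking $\{\theta=0\}$ to be a ball shows that $b\lambda\leq\lambda_1/2$. In general $-\kappa<\lambda\leq\lambda_1/b$.

Consider a sequence of solutions in one of the following regimes:

- (i) $b\to0$, $W\leq W_b$ and $r_1\geq\delta$;
- (ii) $b$ is fixed and $W\to0$.

In both regimes $r_2-r_1=o(b)$; in (i), this is where $n\geq3$ is used. Hence $s/b\to1$ in $L^1(0,R)$. By (4),
$$u(r)=1-\int_0^r\frac{s(t)}{b\,t^N}\int_0^ta^N\,b(\lambda+cK\theta)\,u(a)\,da\,dt .$$
Along subsequences, $u$ therefore converges uniformly to a nonnegative radial Dirichlet eigenfunction. Thus $u\to\varphi$ and $b(\lambda+cK)\to\lambda_1$. By (20), $r_1>\delta$ eventually.

Fix a small $b$. By (i), no solution with $W\leq W_b$ has $r_1=\delta$, and all solutions with $W=W_b$ have $r_1<\delta$. By (ii), all solutions have $r_1>\delta$ when $W$ is small.

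Consider the set of $W\in(0,W_b]$ that admit a solution with $r_1\leq\delta$, and the set of those that admit a solution with $r_1\geq\delta$. Both are nonempty, and together they cover $(0,W_b]$. Both are relatively closed, because the radii $r_1,r_2$ converge along subsequences and an $L^1$ limit of solutions is a solution. So the two sets intersect, and at a common point there are two distinct solutions. ∎
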